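\documentclass[12pt,twoside]{amsart}
\usepackage{typearea,hyperref}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cv}{\CC_v}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

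\title[Integral periodic points of inseparable maps]
{A nondensity property of periodic points of inseparable endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a global function field, and let $f$ be a polarized endomorphism
of a smooth projective variety $X$ over $K$. Suppose that the differential of
$f$ vanishes. We prove that the periodic points of $f$ that are $S$-integral
relative to a divisor of positive canonical height are not Zariski dense
in $X$. This settles the function field form of Ih's conjecture for the
periodic points of these maps, in every dimension and with no hypothesis on
their reductions. The case of multiplication by $p$ on an abelian variety is a
recent theorem of de Jong, Looper, and Shokrieh. Our proof uses no group structure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

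Let $X$ be a projective variety over a field $K$. An endomorphism $f:X\to X$ is
\emph{polarized} by an ample line bundle $L$ if $f^*L\cong L^{\otimes d}$ for
some integer $d\geq 2$. A point of $X(\Kbar)$ is \emph{periodic} if it is fixed
by an iterate $f^n$ with $n\geq 1$, and \emph{preperiodic} if its forward orbit
is finite. Roots of unity and torsion points of abelian varieties are the
classical examples.

Ih conjectured that the preperiodic points that are integral relative to a
non-special divisor are never Zariski dense. See \cite[Section~3]{BIR} for
abelian varieties and for maps of $\PP^1$, and \cite{GI,Ih} for further
versions. Over number fields, the known cases include the multiplicative group
and elliptic curves \cite{BIR}, totally Fatou points of $\PP^1$ \cite{Pet08},
and essentially atoral divisors in tori \cite{DH}. Over global function fields,
the analogous statement is known for elliptic curves \cite{Pet09} and for
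Drinfeld modules \cite{Ghi,GT}. Recently de Jong, Looper, and Shokrieh
\cite{dJLS} proved it for the prime-to-$p$ torsion of abelian varieties. Their
argument rests on a Tate--Voloch theorem, which they deduce from the structure of
invariant subvarieties of abelian varieties. In this paper we extend their
nondensity theorem to every polarized endomorphism with vanishing differential.

The following notation is fixed from now on.

\begin{tabbing}
\hspace{6mm} \= \hspace{15mm} \= \kill
\> $B$ \> a smooth, projective, geometrically connected curve over $\FF_q$ \\
\> $K$ \> the function field of $B$, of characteristic $p$ \\
\> $M_K$ \> the set of places of $K$, with $|a|_v=\exp(-\deg(v)\ord_v(a))$ \\
\> $\Cv$ \> the completed algebraic closure of $K_v$, with a fixed inclusion $\Kbar\subseteq\Cv$ \\
\> $X$ \> a smooth, projective, geometrically integral $K$-variety of dimension $g\geq 1$ \\
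\> $f$ \> an endomorphism of $X$ with $f^*L\cong L^{\otimes d}$, where $L$ is ample and $d\geq 2$.
\end{tabbing}

Choose a projective model $\cX\to B$ of $X$. Let $S\subseteq M_K$ be finite, and
let $D$ be an effective divisor on $X$. A point $x\in X(\Kbar)$ is
\emph{$S$-integral relative to $D$} if the closures of $x$ and $D$ in $\cX$ are
disjoint over $B\smallsetminus S$. (For a divisor on $X_{\Kbar}$, one uses its
image in $X$.) We write $\hat h$ for the canonical height attached to $(f,L)$,
and we write $df=0$ to mean that the map $f^*\Omega_{X/K}\to\Omega_{X/K}$ is zero.

\begin{thm}\label{thm:main}
Suppose that $df=0$. Let $D$ be an effective divisor on $X$ having an
irreducible component $Z$ with $\hat h(Z)>0$. Then for every finite set
$S\subseteq M_K$, the periodic points of $f$ that are $S$-integral relative to
$D$ are not Zariski dense in $X$.
\end{thm}

In fact we prove more. Outside a proper closed subset, the intersection number
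of a periodic point $x$ with $Z$ away from $S$ exceeds $\eta\,[K(x):K]$, for a
constant $\eta>0$ that does not depend on $S$; see Theorem~\ref{thm:quant}.

If $X$ is an abelian variety and $f=[p]$, then $df=0$, and the periodic points
are the torsion points of order prime to $p$. By Yamaki's theorem \cite{Yam},
the prime divisors of height zero are the special ones, so we recover the Main
Theorem of \cite{dJLS}. On projective space, the maps with $df=0$ are obtained
by composing an \emph{arbitrary} nonconstant endomorphism with the $p$-th power
map, and we have the following consequence.

\begin{cor}\label{cor:PN}
Let $G$ be a nonconstant endomorphism of $\PP^N$ over $K$, and let
$f(X_0:\cdots:X_N)=G(X_0^p:\cdots:X_N^p)$. Fix $e\geq 1$. Then all but finitely
many hypersurfaces $D\subseteq\PP^N_K$ of degree $e$ have the following
property: for no finite set $S$ are the periodic points that are $S$-integral
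relative to $D$ Zariski dense.
\end{cor}

Some condition on $D$ is necessary: Theorem~\ref{thm:sharp} shows that the
conclusion of Theorem~\ref{thm:main} fails whenever $D$ is preperiodic. We do
not treat maps with nonzero differential, strictly preperiodic points, or number
fields.

As in \cite{BIR}, the difficulty is local. A few conjugates of a periodic point
might lie extremely close to $Z$ at a place of $S$, and equidistribution cannot
detect them. We deal with this by looking at the backward iterates of $Z$. A
periodic point has a backward orbit defined over its own field, so we may replace
$Z$ by any component of any $f^{-j}(Z)$. There are then two possibilities.

The first is that some such component is not geometrically reduced.
Differentiating its equations along $B$, we find that periodic points can
approach it only near a subset of codimension two in $X$. The second is that all
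these components are geometrically reduced. Then $(f^j)^*Z$ is divisible by
$p^j$ for every $j$. This forces a suitably normalized equation for $Z$ to take
the same value, up to roots of unity, at all periodic points off $Z$, so these
points stay away from $Z$ altogether. In both cases we finish with Yuan's
variational argument \cite{Yuan}, in the geometric form of \cite{Fab,Gub},
carried out on a blow-up. The use of derivations to control proximity in
characteristic $p$ goes back to work on abelian varieties, such as
\cite{BV,Ros,Vol}.

Section~\ref{sec:prelim} sets up coordinates and heights.
Section~\ref{sec:local} contains the local estimate, and
Section~\ref{sec:global} deduces Theorem~\ref{thm:main} and
Corollary~\ref{cor:PN} from it. Preperiodic divisors are the subject of
Section~\ref{sec:sharp}, and Section~\ref{sec:conj} describes what remains open.
In Sections~\ref{sec:prelim}--\ref{sec:sharp} we assume that $df=0$.

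\section{Coordinates and canonical heights}\label{sec:prelim}

\subsection{Factoring through Frobenius}

\begin{lemma}\label{lem:coord}
After replacing $L$ by a power, there is an embedding $X\subseteq\PP^N_K$ with
$L=\cO(1)|_X$ in which $f$ is given by forms
\begin{equation}\label{eq:F}
F_i=G_i(X_0^p,\ldots,X_N^p),\qquad 0\leq i\leq N,
\end{equation}
of degree $d$, with coefficients in $K$ and with no common zero on $X$.
\end{lemma}

\begin{proof}
Let $\Fr:X\to X^{(p)}$ be the relative Frobenius over $K$, and let
$W:X^{(p)}\to X$ be the projection. Since $X$ is smooth, the local functions
with zero differential are those pulled back by $\Fr$. Hence $f=\psi\circ\Fr$
for a morphism $\psi:X^{(p)}\to X$. Comparing degrees gives $p^g\mid d^g$, so
$p\mid d$. The composite $\Fr\circ W$ is the absolute Frobenius of $X^{(p)}$,
and therefore
\[ (\psi^*L)^{\otimes p}\cong W^*f^*L\cong (W^*L)^{\otimes d}. \]
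Replace $L$ by $L^{\otimes pm}$, with $m$ so large that this bundle is very ample
and its section ring is generated in degree one. Now
$\psi^*L\cong(W^*L)^{\otimes d/p}$, so $\psi$ is given by forms $G_i$ of degree
$d/p$ in the coordinates of $X^{(p)}$. These coordinates pull back under $\Fr$
to $X_0^p,\ldots,X_N^p$.
\end{proof}

We fix such an embedding, and we regard $F=(F_0,\ldots,F_N)$ as a self-map of
affine $(N+1)$-space. For $z\in\Cv^{N+1}$, put $\|z\|_v=\max_i|z_i|_v$. For a
form $P$ and a point $x\in\PP^N(\Cv)$ with lift $z$, put
$\|P(x)\|_v=|P(z)|_v/\|z\|_v^{\deg P}$.

\begin{lemma}\label{lem:lift}
Let $v\in M_K$. Every periodic point $x\in X(\Cv)$ has a lift $z\neq 0$ that is
periodic under $F$. Any such lift has coordinates in $K^{\sep}$ and satisfies
$R_v^{-1}\leq\|z\|_v\leq R_v$, where $R_v\geq 1$ is independent of $x$.
\end{lemma}

\begin{proof}
If $f^n(x)=x$, then any lift satisfies $F^n(z)=cz$ with $c\neq 0$, and rescaling
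$z$ gives $c=1$. The Jacobian matrix of $F^n-\mathrm{id}$ is minus the identity,
so the zero scheme of this map is \'etale over $K$. By the Nullstellensatz,
there are $c_1,c_2>0$ with $c_1\|z\|_v^d\leq\|F(z)\|_v\leq c_2\|z\|_v^d$ on the
cone over $X$. To obtain the bounds, apply these inequalities to the elements of
largest and smallest norm in the cycle of $z$.
\end{proof}

We call such a $z$ a \emph{periodic lift}. In particular, all periodic points
are separable over $K$.

\subsection{Distances and heights}
Any two models of $X$ agree away from finitely many places, and enlarging $S$
only strengthens Theorem~\ref{thm:main}. We may therefore take $\cX$ to be the
closure of $X$ in $\PP^N\times B$. Let $\pi:\cX\to B$ be the projection, and let
$\cL$ be the pullback of $\cO(1)$, which is nef. Intersection numbers are taken
over $\FF_q$.

Let $\cY\subseteq\cX$ be a closed subscheme. A point $x\in X(\Cv)$ extends to a
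point of $\cX$ over the valuation ring of $\Cv$, along which the ideal of $\cY$
pulls back to a principal ideal $(a)$. Set $\delta_v(x,\cY)=|a|_v\in[0,1]$. For a
prime divisor $Z\subseteq X$ with closure $\cZ$, we write
$\delta_v(x,Z)=\delta_v(x,\cZ)$. We use two standard comparisons \cite{Sil}.
Let $P_1,\ldots,P_m$ be forms generating the homogeneous ideal
$I(Z)\subseteq K[X_0,\ldots,X_N]$, and let $s$ be a section with divisor $aZ$ of
a line bundle equipped with a model metric. Then on $X(\Cv)$ we have
\begin{equation}\label{eq:compare}
\delta_v(x,Z)\asymp\max_i\|P_i(x)\|_v
\qquad\text{and}\qquad
\delta_v(x,Z)^a\asymp\|s(x)\|_v ,
\end{equation}
where $\asymp$ means that each side is bounded by a constant times the other.

For $x\in X(K^{\sep})$ not on $Z$, define
\[ N_S(x,Z)=\frac{1}{[K(x):K]}\sum_{v\notin S}\sum_{\sigma}
-\log\delta_v(x^\sigma,Z), \]
where $\sigma$ runs over the $K$-embeddings of $K(x)$ into $\Cv$. Then $x$ is
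$S$-integral relative to $Z$ if and only if $N_S(x,Z)=0$.

The height of a prime divisor is $h(Z)=\cL^g\cdot\cZ$, and $h$ extends linearly to
all divisors. The canonical height is
\[ \hat h(Z)=\lim_{j\to\infty}d^{-jg}\,h\big((f^j)_*Z\big). \]
The limit exists and is nonnegative, and
\begin{equation}\label{eq:height}
\hat h(f_*Z)=d^g\,\hat h(Z)
\qquad\text{and}\qquad
|\hat h(Z)-h(Z)|\leq c\deg_L Z,
\end{equation}
with $c$ independent of $Z$; see \cite{Zha}, and \cite{Fab,Gub} for function
fields. We also write $h$ for the Weil height on $X(\Kbar)\subseteq\PP^N(\Kbar)$.
It is bounded on periodic points, because $h\circ f-d\,h$ is bounded.

\subsection{The action on the Picard group}
The next lemma is well known; compare \cite{YZ}. It is trivial for $X=\PP^N$.

\begin{lemma}\label{lem:pic}
The group $\Pic(X)$ is finitely generated, and every eigenvalue of $f^*$ on
$\Pic(X)\otimes\CC$ has absolute value $d$ or $\sqrt d$.
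\end{lemma}

\begin{proof}
Finite generation follows from the theorem of the base and the Mordell--Weil
theorem over $K$. For the eigenvalues we may work over $\Kbar$.

A real divisor class $\alpha$ is nef if and only if $f^*\alpha$ is nef. Hence,
modulo numerical equivalence, $d^{-1}f^*$ maps the set
$\{\alpha: L+\alpha\text{ and }L-\alpha\text{ are nef}\}$ onto itself. This set
is a compact neighborhood of $0$, so the eigenvalues of $f^*$ on numerical
classes have absolute value $d$.

A numerically trivial class has a multiple in the abelian variety
$\Pi=\Pic^0_{X,\mathrm{red}}$. Let $\Gamma\subseteq X$ be a smooth curve cut out
by $g-1$ hyperplanes. The restriction $\Pi\to\Jac(\Gamma)$ has finite kernel, so
the principal polarization of $\Jac(\Gamma)$ induces a polarization $\theta$ of
$\Pi$. Identifying $\Pi^\vee$ with the Albanese variety of $X$, the point
$\theta(M)$ is the image of the zero-cycle $M\cdot L^{g-1}$. Since $\deg f=d^g$,
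the projection formula gives $(f^*)^\vee\circ\theta\circ f^*=d\,\theta$. By the
positivity of the Rosati involution \cite[Section~21]{Mum}, the roots of the
characteristic polynomial of $f^*$ on $\Pi$ have absolute value $\sqrt d$.
\end{proof}

\section{Proximity of periodic points to divisors}\label{sec:local}

\begin{thm}\label{thm:local}
Let $Z$ be a prime divisor of $X$. There exist $j\geq 0$, an irreducible
component $Z'$ of $f^{-j}(Z)$, and a form $\Delta\in K[X_0,\ldots,X_N]$ not in
$I(Z')$, with the following property. For each $v\in M_K$ there is a constant
$C_v$ such that
\begin{equation}\label{eq:local}
\|\Delta(x)\|_v\leq C_v\,\delta_v(x,Z')
\end{equation}
for every periodic point $x\in X(\Cv)$ not on $Z'$.
\end{thm}

Components are taken over $K$, with their reduced structure. Since $K$ is
imperfect, they need not stay reduced over $\Kbar$.

Fix $t\in K\smallsetminus K^p$, and let $\partial$ be the unique extension of
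$d/dt$ to $K^{\sep}$. Because of wild ramification, $\partial$ is not
$v$-adically continuous on $K^{\sep}$. We first show that it is uniformly
continuous on the rings generated by periodic lifts.

\begin{lemma}\label{lem:deriv}
For each $v\in M_K$ there is a constant $\kappa_v$ such that
$|\partial u|_v\leq\kappa_v|u|_v$ for every periodic lift $z$ and every
$u\in K[z_0,\ldots,z_N]$.
\end{lemma}

\begin{proof}
We drop the subscript $v$ from absolute values. Let $\varpi\in K$ be a
uniformizer, so that $K_v$ is a field of Laurent series in $\varpi$. Since
$\partial=(\partial\varpi)\,d/d\varpi$, it suffices to bound $du/d\varpi$.

Define a ring homomorphism $\tau:K_v\to K_v[[T]]$ by
$\tau(a(\varpi))=a(\varpi+T)$. By Hensel's lemma, it extends uniquely to
$\tau:K_v^{\sep}\to K_v^{\sep}[[T]]$ with $\tau(u)\equiv u \pmod T$. The
coefficient of $T$ in $\tau(u)$ is $du/d\varpi$. For $\rho>0$, put
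$\|\sum b_nT^n\|_\rho=\sup_n|b_n|\rho^n$. This norm is multiplicative on the ring
of series where it is finite. For $a\in K_v$ and $\rho\leq|\varpi|$, we have
\begin{equation}\label{eq:tau}
\|\tau(a)\|_\rho=|a|
\qquad\text{and}\qquad
\|\tau(a)-a\|_\rho\leq|a|\,\rho/|\varpi| .
\end{equation}
Let $c\geq 1$ be such that $|a|R_v^d\leq c$ for all coefficients $a$ of the
$G_i$. Choose $0<r\leq 1$ with $cr^{p-1}\leq 1$, and put $\rho=r|\varpi|/c$.
These numbers do not depend on $z$.

Let $(z^{(i)})_{i\in\ZZ/n\ZZ}$ be the cycle of $z$, and let
$w^{(i)}=\tau(z^{(i)})-z^{(i)}$. We claim that all coordinates of all $w^{(i)}$
have $\rho$-norm at most $r$. Write $G^\tau$ for the result of applying $\tau$ to
the coefficients of $G=(G_0,\ldots,G_N)$. Taking $p$-th powers coordinatewise,
equation~\eqref{eq:F} gives
\begin{equation}\label{eq:w}
w^{(i+1)}=G^\tau\big((z^{(i)})^p+(w^{(i)})^p\big)-G\big((z^{(i)})^p\big).
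\end{equation}
Suppose that the truncations of all the $w^{(i)}$ modulo $T^m$ have norm at
most $r$. This holds for $m=1$, when they vanish. Replacing $w^{(i)}$ by its
truncation does not change the right side of \eqref{eq:w} modulo $T^{pm}$. After
this replacement, by \eqref{eq:tau} and Lemma~\ref{lem:lift}, the right side has
norm at most $c\max\{\rho/|\varpi|,r^p\}\leq r$. Since $i$ runs over a cycle, the
truncations of all the $w^{(i)}$ modulo $T^{pm}$ have norm at most $r$. The
claim follows by induction.

Consequently $\|\tau(u)\|_\rho$ is finite for every $u\in K[z_0,\ldots,z_N]$. Let
$Y^e+a_1Y^{e-1}+\cdots+a_e$ be the minimal polynomial of $u$ over $K_v$. All its
roots have absolute value $|u|$, so $|a_i|\leq|u|^i$. Applying $\tau$ to the
equation of $u$ and using \eqref{eq:tau}, we find
\[ \|\tau(u)\|_\rho^e\leq\max_{1\leq i\leq e}|u|^i\,\|\tau(u)\|_\rho^{e-i}. \]
Thus $\|\tau(u)\|_\rho\leq|u|$, and in particular $|du/d\varpi|\leq|u|/\rho$.
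\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\textbf{Case 1}: for some $j\geq 0$, some component $Z'$ of $f^{-j}(Z)$ is not
geometrically reduced.

Let $P_1,\ldots,P_m$ be forms generating $I(Z')$, and let $P_i^\partial$ be
obtained by applying $\partial$ to the coefficients of $P_i$. Consider the
Jacobian matrix $J=(\partial P_i/\partial X_l)_{i,l}$, and let $J^+$ be $J$ with
the extra column $(P_i^\partial)_i$.

Let $\mathcal K$ be the function field of the affine cone over $Z'$. It has
transcendence degree $g$ over $K$, and it is not separable over $K$. Hence
$\dim\Omega_{\mathcal K/K}>g$. On the other hand, $\FF_p$ is perfect, so
$\dim\Omega_{\mathcal K/\FF_p}=g+1$. The first space is presented by $J$ on the
generators $dX_0,\ldots,dX_N$. The second is presented by $J^+$ on the same
generators together with $dt$. Setting $k=N+1-g$, we see that over $\mathcal K$
the matrix $J$ has rank less than $k$, while $J^+$ has rank exactly $k$.

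Thus every $k\times k$ minor of $J$ lies in $I(Z')$, but some $k\times k$ minor
$\Delta$ of $J^+$ does not. This minor is a form, and it involves the extra
column. (If $X=\PP^N$, then $Z'$ is defined by one form
$P\in K[X_0^p,\ldots,X_N^p]$, and $\Delta=P^\partial$.)

Fix $v$. Let $x$ be a periodic point with periodic lift $z$, and put
$\delta=\delta_v(x,Z')$. All implied constants below are independent of $x$. By
\eqref{eq:compare} and Lemma~\ref{lem:lift}, any fixed form in $I(Z')$ has
absolute value $O(\delta)$ at $z$. The chain rule gives
\[ P_i^\partial(z)=\partial\big(P_i(z)\big)
-\sum_{l=0}^N\frac{\partial P_i}{\partial X_l}(z)\,\partial z_l . \]
By Lemma~\ref{lem:deriv}, we have $|\partial(P_i(z))|_v=O(\delta)$ and
$|\partial z_l|_v=O(1)$. Substitute this expression into the extra column of
$\Delta(z)$, and expand by linearity. The first term is a determinant with one
column of size $O(\delta)$ and all other entries bounded. Each remaining term is
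either zero or $\pm\partial z_l$ times a $k\times k$ minor of $J(z)$, so it is
also $O(\delta)$. Hence $|\Delta(z)|_v=O(\delta)$, which gives \eqref{eq:local}.

\smallskip

\textbf{Case 2}: for every $j\geq 0$, all components of $f^{-j}(Z)$ are
geometrically reduced. We prove \eqref{eq:local} with $Z'=Z$ and $\Delta=1$.

By \eqref{eq:F}, the pullback under $f$ of any rational function becomes a
$p$-th power over $\Kbar$. So for any divisor $Y$ on $X$, all multiplicities of
$(f^*Y)_{\Kbar}$ are divisible by $p$. If the components of $f^*Y$ are
geometrically reduced, then these are also its multiplicities over $K$. By
induction, there are effective divisors $Y_j$ on $X$ with
\begin{equation}\label{eq:divisible}
(f^j)^*Z=p^j\,Y_j\qquad\text{for all }j\geq 0.
\end{equation}

We next construct a substitute for the affine cone on which all the $Y_j$ have
equations, up to a fixed multiple. By Lemma~\ref{lem:pic}, there is an integer
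$a\geq 1$ such that $a\Pic(X)$ is free of finite rank. Let $M_1,\ldots,M_b$ be
line bundles representing a basis, and for $\lambda\in\ZZ^b$ write
$M^\lambda=\bigotimes_i M_i^{\otimes\lambda_i}$. There is an integer matrix $U$
with $f^*M^\lambda\cong M^{U\lambda}$. Fix these isomorphisms for the basis
vectors, and extend them to all $\lambda$ by taking tensor products.

Let $\mathcal T\to X$ be the $\mathbb G_m^b$-torsor whose points are the pairs
$\xi=(x,e)$, where $e=(e_1,\ldots,e_b)$ and $e_i$ is a basis of the fiber
$M_i(x)$. Such a pair gives a basis $e^\lambda$ of each $M^\lambda(x)$. Define a
$K$-morphism $\tilde f:\mathcal T\to\mathcal T$ by $\tilde f(x,e)=(f(x),e')$,
where $(e')^\lambda$ corresponds to $e^{U\lambda}$. A section $s$ of $M^\lambda$
defines a regular function $\tilde s(x,e)=s(x)/e^\lambda$ on $\mathcal T$, and the
function defined by $f^*s$ is $\tilde s\circ\tilde f$.

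Every periodic point $x$ of $f$ lies below a periodic point of $\tilde f$.
Indeed, if $f^n(x)=x$, then $\tilde f^n$ acts on the fiber over $x$ as a
translate of the endomorphism of $\mathbb G_m^b$ given by $U^n$. It has a fixed
point, since $\det(U^n-1)\neq 0$ by Lemma~\ref{lem:pic}.

Fix $v$ and model metrics on the $M_i$. Let $\ell(x,e)\in\RR^b$ be the row vector
with entries $\log\|e_i\|_v$. On $\mathcal T(\Cv)$ we have
$\ell(\tilde f(\xi))=\ell(\xi)U+O(1)$. By Lemma~\ref{lem:pic}, there is a norm on
$\RR^b$ for which $U^{-1}$ is a strict contraction. Considering the point of a
cycle at which the norm of $\ell$ is largest, we conclude that
\begin{equation}\label{eq:bounded}
\ell\text{ is bounded on the set of all periodic points of }\tilde f.
\end{equation}

Choose a section $s$ of some $M^\lambda$ with divisor $aZ$, and sections $s_j$ of
some $M^{\lambda_j}$ with divisors $aY_j$. By \eqref{eq:divisible} we have
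$U^j\lambda=p^j\lambda_j$, and the sections $(f^j)^*s$ and $s_j^{p^j}$ of this
bundle have the same divisor. Therefore
\[ \tilde s\circ\tilde f^j=c_j\,\tilde s_j^{\,p^j}
\qquad\text{for some }c_j\in K^\times. \]
Let $\xi$ and $\xi'$ be periodic points of $\tilde f$ not lying over $Z$, both
defined over a finite extension $K'$ of $K$. For every $j$, each of them is the
image under $\tilde f^j$ of a point of its own cycle, which is again defined
over $K'$. So $\tilde s(\xi)/\tilde s(\xi')$ is a $p^j$-th power in
$(K')^\times$ for every $j$. Its valuation at every place of $K'$ is thus zero,
and hence $|\tilde s(\xi)|_v=|\tilde s(\xi')|_v$.

We have shown that $|\tilde s(\xi)|_v$ is a positive constant on the periodic
points $\xi=(x,e)$ with $x\notin Z$. Since
$\|s(x)\|_v=|\tilde s(\xi)|_v\,\|e^\lambda\|_v$, it follows from
\eqref{eq:bounded} and \eqref{eq:compare} that $\delta_v(x,Z)$ is bounded below
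by a positive constant.
\end{proof}

\section{Nondensity of integral periodic points}\label{sec:global}

We use Siu's criterion \cite[Theorem~2.2.15]{Laz}, which holds in every
characteristic: if $\cP$ and $\cQ$ are nef $\QQ$-Cartier divisors on a projective
variety of dimension $n$, and if $\cP^n>n\,\cP^{n-1}\cdot\cQ$, then $\cP-\cQ$ is
big. Its application below follows the proofs of equidistribution in
\cite{Fab,Gub,Yuan}.

\begin{prop}\label{prop:global}
Let $Z$ be a prime divisor of $X$, let $\Delta$ be a form not in $I(Z)$, and let
$0\leq\eta<\hat h(Z)/\deg_LX$. Let $S\subseteq M_K$ be finite, and let $C>0$. Let
$\Sigma$ be the set of periodic points $x\notin Z$ such that
$N_S(x,Z)\leq\eta$ and
\[ \|\Delta(x^\sigma)\|_v\leq C\,\delta_v(x^\sigma,Z)
\qquad\text{for all $v\in S$ and all $\sigma:K(x)\hookrightarrow\Cv$}. \]
Then $\Sigma$ is not Zariski dense in $X$.
\end{prop}

\begin{proof}
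\textbf{Step 1}: an effective divisor that $\Sigma$ rarely meets.
Choose an effective divisor $\mathfrak b$ on $B$ such that $\Delta$ defines a
regular section of $\cL^{\otimes\deg\Delta}\otimes\pi^*\cO(\mathfrak b)$, and let
$\cY$ be its zero scheme. After increasing the multiplicities of $\mathfrak b$
along $S$, we have $\delta_v(x^\sigma,\cY)\leq\delta_v(x^\sigma,\cZ)$ for all
$x\in\Sigma$, all $v\in S$, and all $\sigma$. Equivalently,
\begin{equation}\label{eq:same}
\delta_v(x^\sigma,\cZ\cap\cY)=\delta_v(x^\sigma,\cZ).
\end{equation}

Let $\cX'$ be the normalized blow-up of $\cX$ along the product of the ideals of
$\cZ$ and $\cZ\cap\cY$. These two subschemes pull back to Cartier divisors
$E_1\geq E_2$, and we put $E=E_1-E_2\geq 0$. The generic point of $Z$ is a regular
point of $\cX$ outside $\cY$. Hence $\cX'\to\cX$ is an isomorphism there, and the
strict transform of $\cZ$ is a component of $E$.

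For $x\in\Sigma$, let $\Gamma_x$ be the smooth projective curve with function
field $K(x)$. Since $x\notin Z$, this curve maps to $\cX'$, and
\[ E\cdot\Gamma_x=\sum_{v\in M_K}\sum_\sigma
\log\frac{\delta_v(x^\sigma,\cZ\cap\cY)}{\delta_v(x^\sigma,\cZ)} . \]
The terms with $v\in S$ vanish by \eqref{eq:same}, and all numerators are at most
$1$. Thus
\begin{equation}\label{eq:Esmall}
E\cdot\Gamma_x\leq\eta\,[K(x):K].
\end{equation}

\smallskip

\textbf{Step 2}: nef approximations to the canonical height.
For $j\geq 0$, let $\cX_j$ be the normalized graph of the rational map
$\cX'\dashrightarrow\cX$ induced by $f^j$. It has the same generic fiber as
$\cX'$, and it carries a morphism $\varphi_j:\cX_j\to\cX$. We denote divisors on
$\cX'$ and their pullbacks to $\cX_j$ by the same letters. Put
$H_j=d^{-j}\varphi_j^*\cL$, and let $\Phi$ be the pullback of a $\QQ$-divisor of
degree one on $B$. Both classes are nef. By the projection formula, and because
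$E$ is effective and contains the strict transform of $\cZ$, we have
\begin{equation}\label{eq:Hj}
H_j^g\cdot\Phi=\deg_LX,
\qquad
H_j^g\cdot E\geq d^{-jg}h\big((f^j)_*Z\big),
\qquad
H_j\cdot\Gamma_x\leq c_0d^{-j}[K(x):K],
\end{equation}
where $c_0$ bounds $h$ on periodic points.

Let $\mathfrak a$ be an effective divisor on $B$ bounding the poles of the
coefficients of $F$. The coordinates of $F^j$ are then sections of
$\cL^{\otimes d^j}\otimes\pi^*\cO(n_j\mathfrak a)$, where $n_j=(d^j-1)/(d-1)$, and
they define the map $\cX_j\to\PP^N$ given by $\varphi_j$. So, with
$c_1=\deg(\mathfrak a)/(d-1)$, the class $H_0+c_1\Phi-H_j$ is numerically
equivalent to an effective $\QQ$-divisor. Replacing a factor $H_j$ by
$H_0+c_1\Phi$ can therefore only increase a product of nef classes. It follows
that the products of powers of $H_j$ with fixed nef classes from $\cX'$ are
bounded independently of $j$.

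\smallskip

\textbf{Step 3}: conclusion.
Write $E\sim A-A'$ with $A$ and $A'$ ample on $\cX'$, and choose a rational number
$\eta'$ with $\eta<\eta'<\hat h(Z)/\deg_LX$. For rational $0<\varepsilon<1$,
consider the nef classes
\[ \cP=H_j+\varepsilon A,\qquad \cQ=\varepsilon(A'+\eta'\Phi) \]
on $\cX_j$, which has dimension $g+1$. Since $H_j^{g+1}\geq 0$, Step 2 gives
\[ \cP^{g+1}-(g+1)\,\cP^g\cdot\cQ\geq
(g+1)\,\varepsilon\Big(d^{-jg}h\big((f^j)_*Z\big)-\eta'\deg_LX\Big)
-c_2\varepsilon^2, \]
with $c_2$ independent of $j$ and $\varepsilon$. As $j\to\infty$, the expression
in large parentheses tends to $\hat h(Z)-\eta'\deg_LX>0$. We may thus fix
$\varepsilon$ so that the right side is positive for all large $j$. Then fix such
a $j$ that also satisfies $c_0d^{-j}<\varepsilon(\eta'-\eta)$.

By Siu's criterion, a positive multiple of
$\cP-\cQ\sim H_j+\varepsilon(E-\eta'\Phi)$ is linearly equivalent to an
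effective divisor. For $x\in\Sigma$, however, \eqref{eq:Esmall} and
\eqref{eq:Hj} give
\[ (\cP-\cQ)\cdot\Gamma_x\leq
\big(c_0d^{-j}+\varepsilon(\eta-\eta')\big)[K(x):K]<0 . \]
So this effective divisor contains the image of every $\Gamma_x$, and $\Sigma$ is
not Zariski dense.
\end{proof}

\begin{thm}\label{thm:quant}
Suppose that $df=0$, and let $Z$ be a prime divisor of $X$ with $\hat h(Z)>0$.
There is a constant $\eta>0$ such that, for every finite set $S\subseteq M_K$, the
periodic points $x\notin Z$ with $N_S(x,Z)\leq\eta$ are not Zariski dense in $X$.
\end{thm}

\begin{proof}
Let $j$, $Z'$, and $\Delta$ be given by Theorem~\ref{thm:local}. Since $f$ is
finite, $(f^j)_*Z'$ is a positive multiple of $Z$, and so $\hat h(Z')>0$ by
\eqref{eq:height}. Put $\eta=\hat h(Z')/(2\deg_LX)$.

Enlarging $S$ can only decrease $N_S$, so we may assume that $f$ extends to an
endomorphism of $\cX$ over $B\smallsetminus S$. There $f^j$ maps the closure of
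$Z'$ into the closure of $Z$, and hence
\[ \delta_v(f^j(y),Z)\leq\delta_v(y,Z')
\qquad\text{for all $v\notin S$ and $y\in X(\Cv)$}. \]
Let $x\notin Z$ be periodic with $N_S(x,Z)\leq\eta$, and let $y$ be the point in
its cycle with $f^j(y)=x$. Then $y\notin Z'$ and $K(y)=K(x)$, so
$N_S(y,Z')\leq N_S(x,Z)\leq\eta$. All conjugates of $y$ are periodic and lie off
$Z'$, so they satisfy \eqref{eq:local}. By Proposition~\ref{prop:global}, applied
to $Z'$, these points $y$ lie in a proper closed subset of $X$. The points $x$
lie in its image under $f^j$, which is again a proper closed subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A periodic point $x$ that is $S$-integral relative to $D$ lies off $Z$ and has
$N_S(x,Z)=0$. Now apply Theorem~\ref{thm:quant}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PN}]
The map $f$ is polarized by $\cO(1)$ and already has the form \eqref{eq:F}. The
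height $h(D)$ of a hypersurface is the Weil height of the coefficient vector of
its equation. By \eqref{eq:height}, the hypersurfaces of degree $e$ with
$\hat h(D)=0$ have bounded height, so there are finitely many of them over the
global field $K$. Every other hypersurface has a component of positive canonical
height, and Theorem~\ref{thm:main} applies to it.
\end{proof}

\section{Integrality relative to preperiodic divisors}\label{sec:sharp}

For preperiodic divisors, the integral periodic points are dense. The reason is
that $f$ contracts residue classes at places of good reduction, as do the
$p$-adic lifts of Frobenius studied in \cite{Xie}.

\begin{thm}\label{thm:sharp}
Suppose that $df=0$, and let $D$ be an effective divisor whose support has only
finitely many distinct forward images. Let $D^+$ be the union of the sets
$f^n(D)$ for $n\geq 0$. Then there is a finite set $S\subseteq M_K$ such that every
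periodic point outside $D^+$ is $S$-integral relative to $D$. These points are
Zariski dense in $X$.
\end{thm}

\begin{proof}
Choose $S$ so that, for $v\notin S$, the forms $F_i$ have $v$-integral
coefficients and no common zero on the fiber of $\cX$ over $v$. For such $v$,
and for $z,z'$ of norm $1$ in the cone over $X(\Cv)$, equation~\eqref{eq:F} gives
\[ \|F(z)\|_v=1\qquad\text{and}\qquad\|F(z)-F(z')\|_v\leq\|z-z'\|_v^p . \]
Suppose that a periodic point $x\in X(\Cv)$, with $v\notin S$, reduces to a point
in the closure of $D$. That closure is flat over $B$, so some $x'\in D(\Cv)$ has
the same reduction as $x$. Choose lifts $z,z'$ of $x,x'$ of norm $1$ with
$\|z-z'\|_v<1$. If $n$ is the period of $x$, then the displayed estimates show
that $f^{mn}(x')\to x$ as $m\to\infty$. Since $D^+$ is closed, $x\in D^+$.

As $D^+$ is defined over $K$, this proves the first assertion. The second holds
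because the periodic points of a polarized endomorphism are Zariski dense
\cite[Theorem~5.1]{Fak}.
\end{proof}

\section{Conjectural extensions}\label{sec:conj}

Theorem~\ref{thm:main} is a case of the following form of Ih's conjecture, in
which non-special divisors are taken to be those of positive height.

\begin{conj}\label{conj:full}
Let $f$ be any polarized endomorphism of $X$ over the global function field $K$,
and let $Z$ be a prime divisor with $\hat h(Z)>0$. For every finite set
$S\subseteq M_K$, the preperiodic points that are $S$-integral relative to $Z$ are
not Zariski dense.
\end{conj}

The hypothesis $df=0$ is essential to our argument in two places: the
contraction in Lemma~\ref{lem:deriv}, and the divisibility
\eqref{eq:divisible}. Periodicity supplies a backward orbit over $K(x)$, on which
both cases of Theorem~\ref{thm:local} depend. A strictly preperiodic point
generally has no such orbit, and it may be inseparable over $K$.

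Even when $df=0$, we do not know whether every $\eta<\hat h(Z)/\deg_LX$ is
admissible in Theorem~\ref{thm:quant}, as logarithmic equidistribution would
predict. Our proof gives this when $Z$ itself is not geometrically reduced, since
then one may take $Z'=Z$.

\end{document}
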